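\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\cL}{\mathcal L}

\title{A Short Proof of Global Classical Solvability for the Full Compressible
Navier--Stokes System with Vacuum in 3D Bounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Navier--Stokes system for a viscous, heat-conducting ideal gas is considered in a
simply connected bounded domain of $\mathbb R^3$, under slip and Neumann boundary
conditions. Li, L\"u and Wang proved that data of small energy, with large oscillations
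and vacuum allowed, generate a unique global classical solution which converges
exponentially to a constant state. We give a shorter proof of this theorem. One closed
differential inequality and an average over a short initial interval yield both the global
bounds and the decay. No entropy identity, boundary integral or Bogovskii operator is
needed, and only linear results are quoted.
\end{abstract}

\section{Introduction}

The density $\rho\ge0$, velocity $u$ and temperature $\theta\ge0$ of a viscous,
heat-conducting ideal gas in a domain $\Omega\subset\mathbb R^3$ obey
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
\rho\dot u+Lu+\nabla P=0,\\
c_v\rho\dot\theta-\kappa\Delta\theta=h:=Q-P\dv u .
\end{cases}
\end{equation}
Here $\dot f=f_t+u\cdot\nabla f$, $P=R\rho\theta$, $c_v=R/(\gamma-1)$, and
\[
Lu=-\mu\Delta u-(\mu+\lambda)\nabla\dv u,\qquad
Q=Q(u)=\tfrac\mu2|\nabla u+(\nabla u)^{\rm tr}|^2+\lambda(\dv u)^2 .
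\]
The constants satisfy $\mu,\kappa,R>0$, $2\mu+3\lambda\ge0$ and $\gamma>1$. Hence $Q\ge0$
and $\nu:=2\mu+\lambda>0$. With $n$ the outer unit normal, we impose
\begin{gather}
(\rho,\rho u,\rho\theta)|_{t=0}=(\rho_0,\rho_0u_0,\rho_0\theta_0),\label{ic}\\
u\cdot n=0,\quad \curl u\times n=0,\quad \nabla\theta\cdot n=0
\quad\text{on }\partial\Omega.\label{bc}
\end{gather}

Away from vacuum, global solutions near equilibrium go back to Matsumura--Nishida
\cite{MN} for smooth data and to Hoff \cite{Hoff} for discontinuous data. With vacuum,
local strong solutions were found by Cho--Kim \cite{CK}, and their compatibility
conditions were weakened in \cite{LXZ} and removed in \cite{LZ}. Global classical
solutions of small energy in $\mathbb R^3$ are due to Huang--Li--Xin \cite{HLX} for
barotropic flow and to Huang--Li \cite{HL} for \eqref{ns}. Cai--Li \cite{CL} treated
barotropic flow in bounded domains with slip conditions, and Li--L\"u--Wang \cite{LLW}
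then solved \eqref{ns}--\eqref{bc}. More recently, Xu--Zhong obtained global strong
solutions when $\|\nabla u_0\|_{L^2}$ is small as well, for barotropic flow in bounded
domains \cite{XZ1} and for \eqref{ns} in $\mathbb R^3$ \cite{XZ2}. Our aim is to simplify
the proof of the main theorem of \cite{LLW}.

We write $\int f=\int_\Omega f\,dx$, $\overline f=|\Omega|^{-1}\int f$ and
$\|\cdot\|_p=\|\cdot\|_{L^p(\Omega)}$. The space $H^2_\omega$ consists of the $H^2$ vector
fields that satisfy the first two conditions in \eqref{bc}. As in \cite{LLW}, the mass is
normalized by $\overline{\rho_0}=1$, and the initial energy is
\[
C_0=\int\Big(\tfrac12\rho_0|u_0|^2+RH(\rho_0)+c_v\rho_0(\theta_0-\log\theta_0-1)\Big),
\qquad H(\rho)=\rho\log\rho-\rho+1 .
\]

\begin{theorem}[{\cite[Theorem 1.1]{LLW}}]\label{main}
Let $\Omega\subset\mathbb R^3$ be a simply connected bounded smooth domain, and let $M>0$,
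$q\in(3,6)$, $\hat\rho>2$, $\hat\theta>1$. Assume that $\rho_0\in W^{2,q}$,
$u_0\in H^2_\omega$, $\theta_0\in H^1$,
\[
0\le\rho_0<\hat\rho,\qquad 0\le\theta_0\le\hat\theta,\qquad \|\nabla u_0\|_2\le M,
\]
and that
\begin{equation}\label{comp}
Lu_0+R\nabla(\rho_0\theta_0)=\sqrt{\rho_0}\,g\quad\text{for some }g\in L^2 .
\end{equation}
There is $\varepsilon>0$, depending only on
$\mu,\lambda,\kappa,R,\gamma,\hat\rho,\hat\theta,\Omega,M$, such that if
$C_0\le\varepsilon$, then \eqref{ns}--\eqref{bc} has a unique classical solution on
$\Omega\times(0,\infty)$ with $0\le\rho\le2\hat\rho$, $\theta\ge0$ and
\begin{equation}\label{class}
\begin{cases}
\rho\in C([0,T];W^{2,q}),\\
u\in C([0,T];W^{1,\tilde p})\cap L^\infty(0,T;H^2)\cap L^\infty(t_1,T;W^{3,q}),\\
\theta\in L^\infty(t_1,T;H^4)\cap C([t_1,T];W^{3,\tilde p}),\\
u_t\in L^2(0,T;H^1),\qquad u_t,\theta_t\in L^\infty(t_1,T;H^2)\cap H^1(t_1,T;H^1),
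\end{cases}
\end{equation}
for all $0<t_1<T<\infty$ and $\tilde p\in[1,6)$. Moreover, there is a constant
$\theta_\infty\in[\frac12,\frac32]$ such that, for $p\in[1,\infty)$ and $r\in[1,6]$,
\begin{equation}\label{decay}
\|\rho-1\|_p+\|u\|_{W^{1,r}}^2+\|\theta-\theta_\infty\|_{H^2}^2\le Ce^{-\alpha_0t},
\qquad t\ge1 .
\end{equation}
The positive constants $C,\alpha_0$ depend only on $p$ and on the parameters listed for
$\varepsilon$.
\end{theorem}

\begin{remark}
Since \eqref{class} says nothing about $\theta$ at $t=0$, we read \eqref{ic} as
convergence in $L^1$, and we prove uniqueness in this whole class. The Neumann condition
on $\theta_0$ listed in \cite{LLW} is not needed. The limit $\theta_\infty$ necessarily
depends on the data, because $(1,0,c)$ is a solution for every constant $c>0$.
\end{remark}

\begin{remark}
The proof uses $C_0$ and $\hat\theta$ only to make
\[
S_0=\int\big(\rho_0|u_0|^2+(\rho_0-1)^2+\rho_0(\theta_0-1)^2\big)
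\]
small. It therefore also covers unbounded $0\le\theta_0\in H^1$ when $S_0$ is small. The
weak solutions of \cite[Theorem 1.2]{LLW} are not discussed here.
\end{remark}

Let us compare the two proofs. The continuity argument of \cite{LLW} involves the density
and three energy functionals, two of which are assigned different powers of $C_0$. It is
closed by means of the entropy identity, a second energy estimate for short times, and
trace estimates for $\dot u$. The decay needs a further argument with the Bogovskii
operator, and the higher regularity takes six more lemmas. We make four changes.

First, we assume a priori only bounds on $\sup\rho$ and $\overline{\rho\theta}$. A
functional $\cL$ at the level of $\|\nabla u\|_2^2$, and its dissipation $D$, then satisfy
\[
\cL'+cD\le C\cL^{3/2}(1+D)^{1/2},\qquad \cL\le CD .
\]
The second inequality is a pointwise-in-time consequence of the definition of the
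effective viscous flux. Thus $\cL$ decays exponentially as soon as it is small.

Second, although $\cL(0)$ is large, the kinetic energy identity shows that the mean of
$\cL$ over a short interval is small. This replaces the hierarchy of powers of $C_0$.

Third, we test the differentiated weak form of the momentum equation with a tangential
correction of $\dot u$. No boundary term appears.

Fourth, we obtain $\rho\in C([0,T];W^{2,q})$ from an ordinary differential equation that
involves only second derivatives of $u$ and $\theta$. The remaining regularity is then
needed only for $t>0$, where one energy estimate gives it.

Several ingredients are borrowed. The estimates for the effective flux and for material
derivatives follow Hoff \cite{Hoff} and \cite{HL}, and the splitting in Lemma \ref{flux}
is in the spirit of \cite{SWZ}. The use of $\overline P$ as reference state is from
\cite{LLW}. The closest functionals to our $\cL$ and $Y_1$ are those of \cite{XZ2}, where
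they are small from the start. A restart at a positive time is used in $\mathbb R^3$ in
\cite{Bes}. Cai--Li \cite{CL} noticed that $\dot u$ is tangential up to a quadratic term,
and used this in div--curl inequalities. The logarithmic Gr\"onwall argument for
$\nabla\rho$ is that of \cite{HLX}. The unknown in Lemma \ref{w2q} is a Neumann version of
the one that Lions \cite{Lions} and Desjardins \cite{Des} use to bound the density. Time
weights in uniqueness proofs with vacuum appear in \cite{LZ}.

Section 2 contains the linear tools and the local theory. Sections 3 and 4 give the
lower-order and higher-order estimates, and Section 5 completes the proof.

\section{Preliminaries}

Write $U=(u,\theta)$. We start from local existence without vacuum. This is classical for
the no-slip condition \cite{Valli,CK}, and we include the proof for \eqref{bc} at the end
of the section.

\begin{lemma}\label{local}
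Let $\rho_0\in W^{1,6}$ with $\inf\rho_0>0$, and let $U_0\in H^2$ satisfy \eqref{bc} and
$\theta_0\ge0$. Then \eqref{ns}--\eqref{bc} has a solution with $\inf\rho>0$, $\theta\ge0$
and
\begin{gather*}
\rho\in C([0,T];W^{1,6}),\qquad U\in C([0,T];H^2)\cap L^2(0,T;W^{2,6}),\\
U_t\in C([0,T];L^2)\cap L^2(0,T;H^1).
\end{gather*}
The time $T>0$ depends on the data only through upper bounds for $\|\rho_0\|_{W^{1,6}}$,
$\|1/\rho_0\|_\infty$ and $\|U_0\|_{H^2}$.
\end{lemma}

We call such solutions \emph{strong}. The Sobolev and Gagliardo--Nirenberg inequalities
will be used freely. If $0\le\rho\le2\hat\rho$ and $\overline\rho=1$, then Poincar\'e's
inequality and the identity
$f-\overline{\rho f}=f-\overline f-\overline{\rho(f-\overline f)}$ give
\begin{equation}\label{poin}
\|f-\overline{\rho f}\|_{H^1}\le C\|\nabla f\|_2,\qquad
\|f\|_{H^1}\le C(\|\sqrt\rho f\|_2+\|\nabla f\|_2).
\end{equation}
Let $V=\{v\in H^1:v\cdot n=0\text{ on }\partial\Omega\}$. The bilinear form of $L$ on $V$
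is $B(v,\phi)=\int(\nu\dv v\dv\phi+\mu\curl v\cdot\curl\phi)$. For a vector field $f$, let
$\Lambda f$ be the function of mean zero such that
$\int(\nabla\Lambda f-f)\cdot\nabla\chi=0$ for all $\chi\in H^1$. We quote the following
elliptic facts.

\begin{lemma}\label{ell}
Let $k\ge0$ be an integer and $2\le p<\infty$.

{\rm(i)} \cite{vW} For $v\in V$, $\|v\|_{H^1}^2\le CB(v,v)$.

{\rm(ii)} \cite{ADN}, \cite[Lemma 4.27]{NS} Weak solutions of $Lv=f$ and of $\Delta z=f$,
under the respective conditions in \eqref{bc}, satisfy
$\|v\|_{W^{k+2,p}}\le C\|f\|_{W^{k,p}}$ and
$\|z-\overline z\|_{W^{k+2,p}}\le C\|f\|_{W^{k,p}}$. Also
$\|\Lambda f\|_{W^{k+1,p}}\le C\|f\|_{W^{k,p}}$.

{\rm(iii)} \cite[Lemma 2.7]{CL} For $v\in W^{2,6}\cap H^2_\omega$,
\[
\|\nabla v\|_\infty\le C(\|\dv v\|_\infty+\|\curl v\|_\infty)\log(e+\|\nabla^2v\|_6)
+C\|\nabla v\|_2+C .
\]
\end{lemma}

The effective viscous flux and the vorticity are
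\[
G=\nu\dv u-(P-\overline P),\qquad\omega=\curl u .
\]
We have $\overline G=0$ and $\rho\dot u=\nabla G-\mu\curl\omega$. Since $\omega\times n=0$
on $\partial\Omega$, it follows that $G=\Lambda(\rho\dot u)$ and
\begin{equation}\label{weak}
\int\rho\dot u\cdot\phi+\int(G\dv\phi+\mu\,\omega\cdot\curl\phi)=0,\qquad\phi\in V .
\end{equation}

\begin{lemma}\label{flux}
For $2\le p\le6$, a strong solution satisfies
\[
\|G\|_{W^{1,p}}+\|\omega\|_{W^{1,p}}\le C\|\rho\dot u\|_p,\qquad
\|u\|_{W^{1,6}}\le C(\|\rho\dot u\|_2+\|P-\overline P\|_6).
\]
\end{lemma}

\begin{proof}
Solve $\nu\Delta z=P-\overline P$ with the Neumann condition, and put $v=u-\nabla z$. Then
$v\in H^2_\omega$, $Lv=-\rho\dot u$, $G=\nu\dv v$ and $\omega=\curl v$. Apply Lemma
\ref{ell}(ii) to $v$ and $z$.
\end{proof}

We also use the variational theory of linear parabolic equations \cite{LM}, in the
following form. Let $(A,W)$ be either $(L,V)$ or $(-\kappa c_v^{-1}\Delta,H^1)$.

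\begin{lemma}\label{par}
Let $\rho\in L^\infty(0,T;W^{1,6})$, $\rho_t\in L^\infty(0,T;L^6)$ and $\inf\rho>0$. For
$z_0\in W$ and $f\in L^2(0,T;L^2)$, the problem $\rho z_t+Az=f$, $z(0)=z_0$ has a unique
solution in $L^2(0,T;W)\cap H^1(0,T;W')$. It belongs to
$H^1(0,T;L^2)\cap L^2(0,T;H^2)\cap C([0,T];W)$. If also $f_t\in L^2(0,T;W')$ and
$f(0)-Az_0\in L^2$, then $z_t\in C([0,T];L^2)\cap L^2(0,T;W)\cap H^1(0,T;W')$.
\end{lemma}

For such $\rho$, multiplication by $\rho^{\pm1/2}$ is bounded on $W$. Suppose that $\rho$
solves the continuity equation, $z\in L^2(0,T;W)$ and $(\rho z)_t\in L^2(0,T;W')$. The
usual chain rule, applied to $\sqrt\rho z$, gives
\begin{equation}\label{chain}
\langle(\rho z)_t,z\rangle=\frac12\frac d{dt}\|\sqrt\rho z\|_2^2
+\int\rho\,(u\cdot\nabla z)\cdot z .
\end{equation}

Finally, let $u\in L^1(0,T;W^{2,p})$ be tangent to $\partial\Omega$, with $p>3$. Its flow
$\Phi_t$ consists of $C^1$ diffeomorphisms of $\overline\Omega$. Differentiating the flow
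equation twice shows that composition with $\Phi_t^{\pm1}$ is bounded on $W^{k,p}$ for
$k\le2$ and strongly continuous in $t$. The bounds depend on $u$ only through its norm in
$L^1(0,T;W^{2,p})$. The continuity equation is solved by
\begin{equation}\label{lag}
\rho(t)\circ\Phi_t=\rho_0\exp\Big(-\int_0^t(\dv u)(s)\circ\Phi_s\,ds\Big).
\end{equation}

\begin{proof}[Proof of Lemma \ref{local}]
Let $[U]$ be the sum of the norms of $U$ in $L^\infty H^2\cap L^2W^{2,6}$ and of $U_t$ in
$L^\infty L^2\cap L^2H^1$, over $(0,T)$. Let $\mathcal B$ be the set of $\tilde U$ that
satisfy \eqref{bc}, $\tilde U(0)=U_0$ and $[\tilde U]\le K$. It is convex and compact in
$C([0,T];H^1)$. For large $K$ it contains the solution of the equations $z_t+Az=0$ with
data $U_0$. Below, $C,K_1,K_2$ do not depend on $K$, and $T$ is small depending on $K$.

Given $\tilde U\in\mathcal B$, define $\rho$ by \eqref{lag} with velocity $\tilde u$. Then
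$\|\rho\|_{W^{1,6}}+\|1/\rho\|_\infty\le C$ and $\|\rho_t\|_6\le C(K)$. By interpolation,
$\|\tilde U\|_{W^{1,4}}\le C+CKT^{1/8}\le C$. Solve successively, with data $U_0$ and
conditions \eqref{bc},
\[
\rho u_t+Lu=-\rho\tilde u\cdot\nabla\tilde u-R\nabla(\rho\tilde\theta),\qquad
c_v\rho\theta_t-\kappa\Delta\theta
=-c_v\rho\tilde u\cdot\nabla\tilde\theta+Q(u)-R\rho\tilde\theta\dv u .
\]
The source terms that do not contain $u$ are bounded by $C$ in $L^\infty L^2$ and by
$C(K)$ in $L^\infty L^6$. Their time derivatives are bounded by $C(K)$ in $L^\infty W'$,
after integration by parts in $\rho\tilde u\cdot\nabla\tilde U_t$ and
$\nabla(\rho\tilde\theta)_t$. The energy estimate for $u_t$ and Lemma \ref{ell}(ii) give
$[u]\le C+C(K)T^{1/2}\le K_1$. The two remaining source terms are then bounded in
$L^\infty L^2\cap L^2L^6$, and their time derivatives in $L^2L^{6/5}$, by
$C(K_1)+C(K)T^{1/2}$. Hence $[\theta]\le K_2$ in the same way.

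For $K\ge K_1+K_2$, the map $\tilde U\mapsto U$ preserves $\mathcal B$. It is continuous,
by compactness and uniqueness for the linear problems. Schauder's theorem gives a fixed
point, and Lemmas \ref{par} and \ref{ell}(ii) give its continuity in time. Testing the
temperature equation with $\min\{\theta,0\}$ yields $\theta\ge0$, because $Q\ge0$ and
$\dv u\in L^1L^\infty$.
\end{proof}

\section{A priori estimates (I): lower-order estimates}

Let $(\rho,u,\theta)$ be a strong solution on $[0,T]$ with $\overline\rho=1$. In this
section $c,C,\alpha$ are positive constants that depend only on
$\mu,\lambda,\kappa,R,\gamma,\hat\rho,\Omega,M$. Put
\[
\Theta(t)=\overline{\rho\theta},\qquad w=\theta-\Theta,\qquad\sigma(t)=\min\{1,t\}.
\]
Then $\int\rho w=0$, $\overline P=R\Theta$, and
\begin{equation}\label{split}
P-\overline P=R\rho w+R\Theta(\rho-1),\qquad
c_v\Theta'=\overline{Q-(P-\overline P)\dv u}.
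\end{equation}

\begin{pro}\label{key}
There is $\varepsilon_0>0$, depending only on the parameters above, with the following
property. Suppose that
\begin{equation}\label{data}
\overline{\rho_0}=1,\qquad\rho_0\le\hat\rho,\qquad\|\nabla u_0\|_2\le M,\qquad
S_0\le\varepsilon_0,
\end{equation}
and that on $[0,T]$
\begin{equation}\label{boot}
\rho\le2\hat\rho,\qquad|\Theta-1|\le1/2 .
\end{equation}
Then $\rho\le3\hat\rho/2$ and $|\Theta-1|\le1/4$ on $[0,T]$, and
\begin{equation}\label{dec}
\|\rho-1\|_2^2+\|u\|_{W^{1,6}}^6+\|w\|_{H^2}^2+|\Theta'|\le Ce^{-\alpha t},
\qquad1\le t\le T .
\end{equation}
\end{pro}

The proposition follows from Lemmas \ref{layer}, \ref{third} and \ref{dens} below.
Throughout we assume \eqref{data} and \eqref{boot} with $\varepsilon_0=\tau^{3/2}$, where
$\tau\in(0,1)$ will be taken small. No constant depends on $\tau$. Define
\begin{gather*}
E=\int\Big(\frac12\rho|u|^2+R\Theta H(\rho)+\frac{c_v}{2\Theta}\rho w^2\Big),\qquad
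Y=\frac12\int\Big(\frac{G^2}\nu+\mu|\omega|^2\Big),\\
D=\|\nabla u\|_2^2+\|\nabla\theta\|_2^2+\|\sqrt\rho\dot u\|_2^2 .
\end{gather*}

\begin{lemma}\label{first}
For a suitable constant $\delta>0$, the function $\cL=E+\delta Y$ satisfies
\begin{gather}
\|\rho-1\|_2^2+\|u\|_{H^1}^2+|\Theta'|\le C\cL,\qquad
\cL\le C(E+\|\nabla u\|_2^2)\le CD,\label{equiv}\\
\|u\|_{W^{1,6}}^3\le CD^{1/2}(1+D),\label{u6}\\
E'\le C\cL^{3/2}(1+D)^{1/2},\qquad \cL'+cD\le C\cL^{3/2}(1+D)^{1/2}.\label{ode}
\end{gather}
\end{lemma}

\begin{proof}
On $[0,2\hat\rho]$, $H(\rho)$ is comparable to $(\rho-1)^2$. So \eqref{split} gives
$\|P-\overline P\|_2^2\le CE$. By Lemma \ref{ell}(i), $E+Y$ is comparable to
$E+\|u\|_{H^1}^2$, and $|\Theta'|\le C(E+Y)$. By \eqref{poin},
$\|w\|_{H^1}\le C\|\nabla\theta\|_2$. The identity
\[
R\Theta(\rho-1)=\nu\dv u-G-R\rho w
\]
and Lemma \ref{flux} now give $\|\rho-1\|_2^2\le CD$. This proves \eqref{equiv} for any
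fixed $\delta$. Since $\|\rho-1\|_6^3\le C\|\rho-1\|_2$, Lemma \ref{flux} also gives
\eqref{u6}.

Put $N=(E+Y)^{3/4}(1+D)^{1/4}$. Interpolation between $L^2$ and $L^6$ yields
\[
\|\nabla u\|_3+\|\rho w\|_3\le C(E+Y)^{1/4}(1+D)^{1/4},\qquad
\|\nabla u\|_{12/5}^2\le CN .
\]
Therefore all the nonlinear terms that we shall meet are bounded by $N$:
\begin{equation}\label{non}
\|Q\|_{6/5}+\|\rho w\nabla u\|_{6/5}+\|\rho wu\|_2+\|u\cdot\nabla u\|_2\le CN .
\end{equation}

The three equations in \eqref{ns} give
\begin{gather}
\frac12\frac d{dt}\int\rho|u|^2+B(u,u)=\int(P-\overline P)\dv u,\label{kin}\\
\frac d{dt}\int H(\rho)=-\int(\rho-1)\dv u,\notag\\
\frac{c_v}2\frac d{dt}\int\rho w^2+\kappa\|\nabla\theta\|_2^2
=\int(Q-R\rho w\dv u)w-R\Theta\int\rho w\dv u.\notag
\end{gather}
Add them with weights $1$, $R\Theta$ and $1/\Theta$. By \eqref{split} the quadratic terms
on the right cancel, and
\[
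E'+B(u,u)+\frac\kappa\Theta\|\nabla\theta\|_2^2
=\frac1\Theta\int(Q-R\rho w\dv u)w
+\Theta'\int\Big(RH(\rho)-\frac{c_v\rho w^2}{2\Theta^2}\Big).
\]
The right side is at most $CN\|\nabla\theta\|_2+C(E+Y)^2$, and $(E+Y)^2\le CN^2$ by
\eqref{equiv}. Hence
\begin{equation}\label{eE}
E'+c(\|\nabla u\|_2^2+\|\nabla\theta\|_2^2)\le CN^2 .
\end{equation}

Next take $\phi=u_t$ in \eqref{weak}. Since $\nu\dv u_t=G_t+P_t-\overline P'$ and
$\overline G=0$,
\[
Y'+\|\sqrt\rho\dot u\|_2^2=\int\rho\dot u\cdot(u\cdot\nabla u)-\frac1\nu\int GP_t .
\]
We have $P_t=-\dv(Pu)+(\gamma-1)(\kappa\Delta\theta+h)$ and $P=R\rho w+R\Theta\rho$. Thus
\[
\Big|\int GP_t\Big|\le C\|G\|_{H^1}\big(\|Pu\|_2+\|\nabla\theta\|_2+\|h\|_{6/5}\big)
\le C\|\sqrt\rho\dot u\|_2\big(\|\nabla u\|_2+\|\nabla\theta\|_2+N\big),
\]
and so
\[
Y'+\tfrac12\|\sqrt\rho\dot u\|_2^2\le C(\|\nabla u\|_2^2+\|\nabla\theta\|_2^2+N^2).
\]
Adding a small multiple $\delta$ of this to \eqref{eE} proves \eqref{ode}.
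\end{proof}

The next lemma turns small energy into smallness of $\cL$.

\begin{lemma}\label{layer}
If $\tau$ is small, then $|\Theta-1|\le1/4$ on $[0,T]$ and
\begin{equation}\label{L1}
\sup_{[0,T]}e^{\alpha t}\cL+\int_0^Te^{\alpha t}D\,dt\le C .
\end{equation}
If $T>\tau$, then moreover
\begin{equation}\label{L2}
\sup_{[\tau,T]}e^{\alpha t}\cL+\int_\tau^Te^{\alpha t}D\,dt\le C\tau^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The number $\Theta(0)$ is the mean of $\theta_0$ with weight $\rho_0$. Hence
$E(0)+|\Theta(0)-1|^2\le CS_0\le C\tau^{3/2}$, and $\cL(0)\le C$. By \eqref{ode} and
Young's inequality,
\begin{equation}\label{ode2}
\cL'+cD\le C(\cL^{3/2}+\cL^3).
\end{equation}
So there is a constant $t_*>0$ such that $\sup\cL+\int D\,dt\le C$ on
$[0,\min\{t_*,T\}]$. Take $\tau\le t_*$. If $T\le\tau$, this is \eqref{L1}.

Let $T>\tau$. The first inequality in \eqref{ode} gives
\[
\sup_{[0,\tau]}E\le C\tau^{3/2}+C\int_0^\tau(1+D)^{1/2}dt\le C\tau^{1/2}.
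\]
Now use the kinetic energy identity \eqref{kin} alone, treating the pressure as a force:
\[
\int_0^\tau\|\nabla u\|_2^2\,dt\le CS_0+C\int_0^\tau E\,dt\le C\tau^{3/2}.
\]
By \eqref{equiv}, $\int_0^\tau\cL\,dt\le C\tau^{3/2}$. Hence
$\cL(t_0)\le C\tau^{1/2}$ for some $t_0\in[0,\tau]$.

Because $\cL\le CD$, inequality \eqref{ode2} implies $\cL'+\alpha\cL+cD\le0$ whenever
$\cL$ is below a fixed positive constant. For small $\tau$ this is the case at $t_0$, and
therefore on all of $[t_0,T]$. This proves \eqref{L2} and \eqref{L1}.

In both cases
$|\Theta-1|\le C\tau^{3/4}+C\int_0^T\cL\,dt\le C\tau^{1/2}\le1/4$ for small $\tau$.
\end{proof}

From now on $\cL\le C$. Put
\[
J=D(1+D),\qquad D_1=\|\dot u\|_{H^1}^2+\|\sqrt\rho\dot\theta\|_2^2+\|w\|_{H^2}^2+J .
\]

\begin{lemma}\label{second}
We have
\begin{gather}
\sup_{[0,T]}\sigma e^{\alpha t}D+\int_0^T\sigma e^{\alpha t}D_1\,dt\le C,\label{D1}\\
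\sup_{[0,T]}D+\int_0^TD_1\,dt\le C(1+D(0)).\label{D2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{u6}, $\|u\|_\infty^2\le C(1+D)$ and
$\|u\|_{W^{1,4}}^4\le C\|u\|_{H^1}\|u\|_{W^{1,6}}^3\le CJ$. Also $\|w\|_4^4\le CD^2$.
Consequently, using Lemma \ref{ell}(ii) for the last bound,
\begin{equation}\label{J}
\|w\nabla u\|_2^2+\|\theta\nabla u\|_2^2+\|h\|_2^2+\|u\|_\infty^2D\le CJ,\qquad
\|w\|_{H^2}^2\le C\|\sqrt\rho\dot\theta\|_2^2+CJ .
\end{equation}

\emph{Step 1: the velocity.} Extend $n$ smoothly to $\overline\Omega$ and set
\[
b=(u^iu^j\partial_in^j)\,n,\qquad a=\dot u+b .
\]
On $\partial\Omega$ we have $a\cdot n=(\partial_t+u\cdot\nabla)(u\cdot n)=0$, because
$u\cdot n$ vanishes there and $u$ is tangential. Thus $a\in L^2(0,T;V)$. Since
$|\dot b|\le C(|u||\dot u|+|u|^3)$,
\[
\|b\|_2^2\le C\cL,\qquad\|b\|_{H^1}^2+\|\rho\dot b\|_2^2\le CJ .
\]
Using $\dot P=R\rho\dot\theta-P\dv u$, we find $G_t=\nu\dv a+r_1$ and
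$\omega_t=\curl a+r_2$, where
\begin{align*}
r_1&=-\nu\dv b-u\cdot\nabla G-\nu\,\partial_iu^j\partial_ju^i-R\rho\dot\theta+P\dv u
+R\Theta',\\
r_2&=-\curl b-u\cdot\nabla\omega-\nabla u^j\times\partial_ju .
\end{align*}
By Lemma \ref{flux} and \eqref{J},
$\|r_1\|_2^2+\|r_2\|_2^2\le C\|\sqrt\rho\dot\theta\|_2^2+CJ$.

Differentiate \eqref{weak} in time for fixed $\phi$. This shows that
$(\rho\dot u)_t\in L^2(0,T;V')$. Then take $\phi=a$. Since
$(\rho b)_t=\rho\dot b-\partial_j(\rho u^jb)$, formula \eqref{chain} gives
\[
\frac12\frac d{dt}\|\sqrt\rho a\|_2^2+B(a,a)
=\int\rho\dot b\cdot a-\int\rho\,(u\cdot\nabla a)\cdot\dot u
-\int(r_1\dv a+\mu\,r_2\cdot\curl a).
\]
The right side is at most $C(\|\sqrt\rho\dot\theta\|_2+J^{1/2})\|a\|_{H^1}$. Therefore
\begin{equation}\label{ea}
\frac d{dt}\|\sqrt\rho a\|_2^2+c\|\dot u\|_{H^1}^2\le C\|\sqrt\rho\dot\theta\|_2^2+CJ .
\end{equation}

\emph{Step 2: the temperature.} Test the third equation in \eqref{ns} with $\dot\theta$,
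and use
\begin{align*}
\int\nabla\theta\cdot\nabla\dot\theta&=\frac12\frac d{dt}\|\nabla\theta\|_2^2
+\int\Big(\partial_i\theta\,\partial_iu^j\,\partial_j\theta
-\frac12|\nabla\theta|^2\dv u\Big),\\
\int Q\dot\theta&=\frac d{dt}\int Qw-\int(\dot Q+Q\dv u)w+\Theta'\int Q .
\end{align*}
Note that $|\dot Q|\le C|\nabla u|(|\nabla\dot u|+|\nabla u|^2)$ and
$\|\nabla u\|_2\le C$. For $Y_1=\frac\kappa2\|\nabla\theta\|_2^2-\int Qw$ we obtain
\[
Y_1'+c_v\|\sqrt\rho\dot\theta\|_2^2\le C\|\nabla\theta\|_4^2
+C\|\theta\nabla u\|_2\|\sqrt\rho\dot\theta\|_2
+C\|w\nabla u\|_2(\|\nabla\dot u\|_2+\|\nabla u\|_4^2)+CD .
\]
Since $\|\nabla\theta\|_4^2\le CD^{1/4}\|w\|_{H^2}^{3/2}$, it follows from \eqref{J} that
\begin{equation}\label{et}
Y_1'+\frac{c_v}2\|\sqrt\rho\dot\theta\|_2^2\le CJ^{1/2}\|\nabla\dot u\|_2+CJ .
\end{equation}

\emph{Step 3: conclusion.} Let $\cL_1=\|\sqrt\rho a\|_2^2+K_1Y_1+K_2\cL$. Fix $K_1$ so
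large that $K_1$ times \eqref{et} absorbs the $\dot\theta$ term in \eqref{ea}. By
\eqref{non} and $\cL\le C$, for every $\eta>0$,
\[
\Big|\int Qw\Big|\le C\cL^{3/4}(1+D)^{1/4}D^{1/2}\le\eta D+C(\eta)\cL .
\]
Hence $cD\le\cL_1\le CD$ once $K_2$ is large. Since $\cL'\le CJ$ by \eqref{ode}, we arrive
at
\[
\cL_1'+cD_1\le CD\cL_1+CD .
\]
Gr\"onwall's inequality and \eqref{L1} give \eqref{D2}. They also give \eqref{D1} after
multiplication by $\sigma e^{\alpha t}$, because
$(\sigma e^{\alpha t})'\cL_1\le Ce^{\alpha t}D$.
\end{proof}

\begin{lemma}\label{third}
We have
\begin{equation}\label{e3}
\frac d{dt}\|\sqrt\rho\dot\theta\|_2^2+c\|\dot\theta\|_{H^1}^2\le C(1+D)D_1,
\end{equation}
and \eqref{dec} holds.
\end{lemma}

\begin{proof}
Differentiate the weak form of the temperature equation in time, test with $\dot\theta$,
and use \eqref{chain}:
\begin{align*}
\frac{c_v}2\frac d{dt}\|\sqrt\rho\dot\theta\|_2^2+\kappa\|\nabla\dot\theta\|_2^2
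={}&\int\big(\kappa\nabla(u\cdot\nabla\theta)+hu-c_v\rho\dot\theta u\big)
\cdot\nabla\dot\theta\\
&+\int(\dot h+h\dv u)\dot\theta .
\end{align*}
The bracket in the first integral is bounded in $L^2$ by $C\|u\|_{W^{1,6}}D_1^{1/2}$. Also
\[
|\dot h+h\dv u|\le C(|\nabla u|+\theta)(|\nabla\dot u|+|\nabla u|^2+\rho|\dot\theta|),
\]
which is bounded in $L^{6/5}$ by $C(\|\nabla u\|_3+\|\theta\|_3)D_1^{1/2}$. Both bounds
are at most $C(1+D)^{1/2}D_1^{1/2}$. With \eqref{poin}, this proves \eqref{e3}.

Multiply \eqref{e3} by $\sigma^2e^{\alpha t}$ and use \eqref{D1}. We get
$\sigma^2e^{\alpha t}\|\sqrt\rho\dot\theta\|_2^2\le C$. Now \eqref{dec} follows from
\eqref{equiv}, \eqref{u6}, \eqref{D1} and \eqref{J}.
\end{proof}

\begin{lemma}\label{dens}
If $\tau$ is small, then $\rho\le3\hat\rho/2$ on $[0,T]$.
\end{lemma}

\begin{proof}
Along a particle path,
\[
\nu\frac d{dt}\log\rho=-G-R\rho w-R\Theta(\rho-1).
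\]
Where $\rho\ge1$, the right side is at most $C(\|G\|_\infty+\|w\|_\infty)$. This is at
most $CD^{1/4}D_1^{1/4}$, by Lemma \ref{flux} and the inequality
$\|f\|_\infty^2\le C\|f\|_6\|f\|_{W^{1,6}}$. On any interval $I\subset[0,T]$, H\"older's
inequality and \eqref{D1} give
\[
\int_ID^{1/4}D_1^{1/4}dt\le C\Big(\int_Ie^{\alpha t}D\,dt\Big)^{1/4}
\Big(\int_I\sigma^{-1/2}e^{-\alpha t}dt\Big)^{1/2}.
\]
Both factors are bounded. For $I\subset[0,\tau]$ the second is at most $C\tau^{1/4}$. For
$I=[\tau,T]$ the first is at most $C\tau^{1/8}$, by \eqref{L2}. Thus
$\rho\le\hat\rho\exp(C\tau^{1/8})\le3\hat\rho/2$ for small $\tau$.
\end{proof}

\section{A priori estimates (II): higher-order estimates}

We keep the assumptions of Proposition \ref{key} and suppose that $\rho_0\in W^{2,q}$.
Constants may now also depend on $q$ and on upper bounds for $T$, $\|\rho_0\|_{W^{2,q}}$
and $D(0)$. They do not depend on $\inf\rho_0$.

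\begin{lemma}\label{w16}
We have
\begin{equation}\label{hi}
\begin{gathered}
\sup_{[0,T]}\big(\|\rho\|_{W^{1,6}}+\|u\|_{H^2}+\|\theta\|_{H^1}
+t\|\theta\|_{H^2}^2\big)\le C,\\
\int_0^T\big(\|u\|_{W^{2,6}}^2+\|u_t\|_{H^1}^2+\|\theta\|_{H^2}^2+\|P_t\|_2^2
+t\|\theta_t\|_{H^1}^2+\|\theta\|_{W^{2,q}}\big)dt\le C .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{D2}, and by \eqref{e3} multiplied by $t$,
\begin{equation}\label{D3}
\sup_{[0,T]}\big(D+t\|\sqrt\rho\dot\theta\|_2^2\big)
+\int_0^T\big(D_1+t\|\dot\theta\|_{H^1}^2\big)dt\le C .
\end{equation}
Put $y=e+\|\nabla\rho\|_6$. Lemmas \ref{ell}(ii) and \ref{flux} give
\begin{gather*}
\|u\|_{W^{2,6}}\le C(\|\dot u\|_6+\|\nabla\theta\|_6+\|\theta\|_\infty\|\nabla\rho\|_6)
\le C(1+D_1)^{1/2}y,\\
\|\dv u\|_\infty+\|\omega\|_\infty\le C(1+\|\dot u\|_6+\|\theta\|_\infty)
\le C(1+D_1)^{1/2}.
\end{gather*}
By Lemma \ref{ell}(iii), $\|\nabla u\|_\infty\le C(1+D_1)\log y$. The continuity equation
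therefore yields
\[
y'\le C\|\nabla u\|_\infty y+C\|\nabla^2u\|_6\le C(1+D_1)\,y\log y,
\]
so $y\le C$. It follows that $\|P\|_{H^1}\le C$ and
$\|u\|_{H^2}\le C(\|\rho\dot u\|_2+\|\nabla P\|_2)\le C$. All of \eqref{hi} except the
last term now follows from \eqref{D3}, \eqref{J} and
\[
U_t=\dot U-u\cdot\nabla U,\qquad P_t=R\rho\dot\theta-\dv(Pu).
\]
For the last term, let $\beta=\frac32-\frac3q<1$. Since
$\|h\|_6\le C(\|\nabla u\|_\infty+\|\theta\|_\infty)\le C(1+D_1)^{1/2}$,
\[
\|\theta\|_{W^{2,q}}\le C(1+\|h\|_6+\|\rho\dot\theta\|_q)
\le C(1+D_1)^{1/2}
+CD_1^{(1-\beta)/2}\big(t\|\dot\theta\|_6^2\big)^{\beta/2}t^{-\beta/2}.
\]
This is integrable, by \eqref{D3} and H\"older's inequality.
\end{proof}

\begin{lemma}\label{w2q}
Every solution that satisfies \eqref{hi} and $\rho_0\in W^{2,q}$, with or without vacuum,
has $\rho\in C([0,T];W^{2,q})$ and $\sup_{[0,T]}\|\rho\|_{W^{2,q}}\le C$.
\end{lemma}

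\begin{proof}
By \eqref{lag} and \eqref{hi}, $\rho$ and $u$ are bounded in $C([0,T];W^{1,q})$. Hence
$\psi=\nu^{-1}\Lambda(\rho u)$ is bounded in $C([0,T];W^{2,q})$. From
$G=\Lambda(\rho\dot u)$ we get $G=\nu\psi_t+\Lambda\dv(\rho u\otimes u)$. So the function
$r=\rho e^\psi$ satisfies
\[
\dot r=r\,\mathcal K\rho,\qquad
\nu\,\mathcal Kf:=u\cdot\nabla\Lambda(fu)-\Lambda\dv(fu\otimes u)
-R\big(f\theta-\overline{f\theta}\big).
\]
For $k=1,2$, the space $W^{k,q}$ is an algebra. By Lemma \ref{ell}(ii), the linear
operator $\mathcal K(t)$ has norm at most $Cm(t)$ on $W^{k,q}$, where
\[
m=\|u\|_{W^{2,q}}^2+\|\theta\|_{W^{2,q}}\in L^1(0,T).
\]
The same is then true of
$\mathcal T(t)f=\big[\mathcal K(t)\big(e^{-\psi}\,(f\circ\Phi_t^{-1})\big)\big]\circ\Phi_t$.

The function $\xi(t)=r(t)\circ\Phi_t$ is bounded in $W^{1,q}$, where it solves
\[
\xi'=\xi\,\mathcal T(t)\xi,\qquad\xi(0)=\rho_0e^{\psi(0)}\in W^{2,q}.
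\]
By the Cauchy--Lipschitz theorem, this equation is locally uniquely solvable in both
$W^{1,q}$ and $W^{2,q}$. The maximal $W^{2,q}$ solution therefore coincides with $\xi$ as
long as it exists. The product estimate
\[
\|f_1f_2\|_{W^{2,q}}\le C\|f_1\|_{W^{2,q}}\|f_2\|_{W^{1,q}}
+C\|f_1\|_{W^{1,q}}\|f_2\|_{W^{2,q}}
\]
gives $\|\xi'\|_{W^{2,q}}\le Cm\|\xi\|_{W^{2,q}}$. Hence this solution exists, and is
bounded, on all of $[0,T]$. Finally, $\rho=e^{-\psi}\,(\xi\circ\Phi_t^{-1})$.
\end{proof}

\begin{lemma}\label{top}
For $0<t_1<T$,
\[
\sup_{[t_1,T]}\big(\|U_t\|_{H^2}+\|u\|_{W^{3,q}}+\|\theta\|_{H^4}\big)
+\int_{t_1}^T\|U_{tt}\|_{H^1}^2dt\le C(t_1).
\]
\end{lemma}

\begin{proof}
We work on $[s,T]$ with $s=t_1/2$, and let constants depend on $s$. Put
\[
\ell=1+\|U_t\|_{H^1},\qquad\zeta=\|\sqrt\rho\,U_{tt}\|_2 .
\]
By Lemmas \ref{w16} and \ref{w2q}, $\|U\|_{H^2}+\|\rho\|_{H^2}+\|\rho_t\|_{H^1}\le C$ and
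$\int_s^T\ell^2dt\le C$. Since $H^2\cdot H^1\subset H^1$ and $\rho_{tt}=-\dv(\rho u)_t$,
\begin{equation}\label{prod}
\|(\rho u)_t\|_{H^1}+\|P_t\|_{H^1}+\|\rho_{tt}\|_2\le C\ell,\qquad
\|(\rho u)_{tt}\|_2+\|P_{tt}\|_2\le C(\ell+\zeta).
\end{equation}

With $\mathcal A=\operatorname{diag}(L,-\kappa c_v^{-1}\Delta)$, one time derivative of
\eqref{ns} gives
\begin{equation}\label{d1}
\rho U_{tt}+\mathcal AU_t=F:=-\rho_tU_t-(\rho u)_t\cdot\nabla U-\rho u\cdot\nabla U_t
+(-\nabla P_t,\,h_t/c_v).
\end{equation}
We use the superscripts $u,\theta$ for components. By \eqref{prod},
\begin{equation}\label{F}
\|F^u\|_2+\|F^\theta\|_{6/5}\le C\ell,\qquad\|F^\theta\|_2\le C(\ell+\|\nabla u_t\|_3).
\end{equation}
Apply Lemma \ref{ell}(ii) to $u_t$ and then to $\theta_t$. Also test \eqref{d1} with
$U_{tt}$. We obtain
\begin{equation}\label{z}
\|U_t\|_{H^2}\le C(\ell+\zeta),\qquad\zeta^2\le C\ell\,\|U_{tt}\|_{H^1}.
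\end{equation}

A second time derivative gives
\begin{gather}
(\rho U_{tt})_t+\mathcal AU_{tt}=F_t
=-\rho_tU_{tt}-\rho u\cdot\nabla U_{tt}-(\nabla P_{tt},0)+F_1,\label{d2}\\
F_1=-\rho_{tt}U_t-(\rho u)_{tt}\cdot\nabla U-2(\rho u)_t\cdot\nabla U_t
+(0,\,h_{tt}/c_v).\notag
\end{gather}
Here
$|h_{tt}|\le C\big((|\nabla u|+P)|\nabla u_{tt}|+|\nabla u_t|^2+|P_t||\nabla u_t|
+|P_{tt}||\nabla u|\big)$. By \eqref{prod} and the first bound in \eqref{z},
\begin{equation}\label{F1}
\|F_1^u\|_{6/5}\le C\ell(\ell+\zeta),\qquad
\|F_1^\theta\|_{6/5}\le C\ell(\ell+\zeta)+C\|\nabla u_{tt}\|_2 .
\end{equation}

These operations are legitimate because $\inf\rho>0$. Indeed, cut off \eqref{d1} near
$t=0$ and apply Lemma \ref{par}, first to $u_t$ and then to $\theta_t$. By \eqref{F}, its
first part gives $U_t\in H^1L^2\cap L^2H^2\cap L^\infty H^1$ away from $t=0$. By
\eqref{F1}, its second part then applies in the same order, and gives
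$U_{tt}\in L^2W\cap H^1W'$ there.

Test the two components of \eqref{d2} with $z=u_{tt}$ and $z=\theta_{tt}$. Use
\eqref{chain} and the bound
\[
\Big|\int\rho_t|z|^2\Big|=2\Big|\int\rho\,(u\cdot\nabla z)\cdot z\Big|
\le C\zeta\|\nabla z\|_2 .
\]
This gives
\begin{align*}
\frac d{dt}\|\sqrt\rho u_{tt}\|_2^2+c\|u_{tt}\|_{H^1}^2&\le C\ell^2(\ell+\zeta)^2,\\
\frac d{dt}\|\sqrt\rho\theta_{tt}\|_2^2+c\|\theta_{tt}\|_{H^1}^2
&\le C\ell^2(\ell+\zeta)^2+C\|u_{tt}\|_{H^1}^2 .
\end{align*}
Also $\frac d{dt}\|U_t\|_{H^1}^2\le2\ell\|U_{tt}\|_{H^1}$. For large $K$, the function
$\Psi=1+\|U_t\|_{H^1}^2+K\|\sqrt\rho u_{tt}\|_2^2+\|\sqrt\rho\theta_{tt}\|_2^2$ thus
satisfies, by \eqref{z},
\[
\Psi'+c\|U_{tt}\|_{H^1}^2\le C\ell^2\Psi,\qquad\Psi\le C\ell(\ell+\|U_{tt}\|_{H^1}).
\]
The second inequality absorbs the derivative of the weight $(t-s)^2$:
\[
\big((t-s)^2\Psi\big)'+\frac c2(t-s)^2\|U_{tt}\|_{H^1}^2
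\le C\ell^2\big(1+(t-s)^2\Psi\big).
\]
Gr\"onwall's inequality and \eqref{z} give the bounds on $U_t$ and $U_{tt}$.

It remains to apply Lemma \ref{ell}(ii) to \eqref{ns}, with all bounds uniform on
$[t_1,T]$. As $\rho\dot U\in H^1$ and $P\in H^2$, we get $u\in H^3$. Then $h\in H^2$, so
$\theta\in H^3$. Hence $\rho\dot U\in H^2\subset W^{1,q}$ and $P\in W^{2,q}$. This gives
$\theta\in H^4$ and $u\in W^{3,q}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first treat positive densities.

\begin{pro}\label{glob}
Let the data satisfy the assumptions of Lemma \ref{local}, together with \eqref{data} and
$\rho_0\in W^{2,q}$. Then there is a strong solution on $[0,\infty)$, and the estimates of
Sections 3 and 4 hold for every $T$.
\end{pro}

\begin{proof}
Take a maximal strong solution, defined on $[0,T^*)$. At $t=0$ we have $\rho\le\hat\rho$
and, by the choice of $\tau$, $|\Theta-1|\le1/4$. By Proposition \ref{key} and continuity,
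\eqref{boot} holds on $[0,T^*)$. If $T^*<\infty$, then \eqref{hi} and \eqref{lag} bound
$\|\rho\|_{W^{1,6}}$, $\|1/\rho\|_\infty$ and $\|U\|_{H^2}$ on $[T^*/2,T^*)$. Lemma
\ref{local} then extends the solution beyond $T^*$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: existence and decay.} By Taylor's formula,
\[
H(\rho_0)\ge\frac{(\rho_0-1)^2}{2\hat\rho},\qquad
\theta_0-\log\theta_0-1\ge\frac{(\theta_0-1)^2}{2\hat\theta^2}.
\]
So we can choose $\varepsilon$ such that $C_0\le\varepsilon$ implies
$S_0\le\varepsilon_0/2$. For $0<\eta<1$, take the data
\[
\rho_0^\eta=\frac{\rho_0+\eta}{1+\eta},\qquad u_0^\eta=u_0,\qquad
\theta_0^\eta=e^{s\Delta}\theta_0 .
\]
Here $e^{s\Delta}$ is the Neumann heat semigroup, and $s>0$ is so small that
$\|\theta_0^\eta-\theta_0\|_{H^1}\le\eta$. For small $\eta$, Proposition \ref{glob} gives
a global solution $(\rho^\eta,u^\eta,\theta^\eta)$. We have
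$\rho_0^\eta\ge(\rho_0+\eta)/2$ and
$\|\rho_0^\eta\theta_0^\eta-\rho_0\theta_0\|_{H^1}\le C\eta$. Hence \eqref{comp} yields
\[
\big\|(\rho_0^\eta)^{-1/2}\big(Lu_0+R\nabla(\rho_0^\eta\theta_0^\eta)\big)\big\|_2
\le\sqrt2\,\|g\|_2+C\eta^{1/2}.
\]
Thus $D(0)$ is bounded, and the estimates of Section 4 are uniform in $\eta$.

By the Aubin--Lions lemma, along a sequence $\eta\to0$ and for all $0<t_1<T$,
\[
(\rho^\eta,u^\eta,P^\eta)\to(\rho,u,P)\ \text{ in }C([0,T];W^{1,q}\times H^1\times L^2),
\qquad\theta^\eta\to\theta\ \text{ in }C([t_1,T];H^3).
\]
The limit solves \eqref{ns}--\eqref{bc}. It inherits $0\le\rho\le2\hat\rho$,
$\theta\ge0$, \eqref{hi}, the bounds of Lemma \ref{top}, and \eqref{dec}. Lemma \ref{w2q}
gives $\rho\in C([0,T];W^{2,q})$. The other continuity statements in \eqref{class} follow
from the compact embeddings $H^2\subset W^{1,\tilde p}$ and $H^4\subset W^{3,\tilde p}$.
In the same way $\rho_t$, $\nabla\rho$, $U_t$ and $\nabla^2U$ are continuous on
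$\overline\Omega\times(0,\infty)$, so the solution is classical.

By \eqref{dec}, $\Theta(t)$ tends to some $\theta_\infty\in[\frac12,\frac32]$, and
$|\Theta(t)-\theta_\infty|\le Ce^{-\alpha t}$. For $p\ge2$ we have
$\|\rho-1\|_p\le C\|\rho-1\|_2^{2/p}$. This proves \eqref{decay} with
$\alpha_0=\alpha/\max\{3,p\}$.

\emph{Step 2: uniqueness.} Let $(\rho_1,u_1,\theta_1)$ be another solution in the class of
the theorem, with pressure $P_1$. Fix $T$, and let constants depend on both solutions. Put
\[
\varrho=\rho_1-\rho,\qquad v=u_1-u,\qquad\vartheta=\theta_1-\theta,\qquad
I(t)=\int_0^t\|v\|_{H^1}^2ds .
\]
The momentum equation and \eqref{class} give $\nabla P_1\in L^2(0,T;L^2)$. Since
$\|P_1\|_1$ is bounded, $P_1\in L^2(0,T;L^2)$. The differences satisfy
\begin{gather*}
\varrho_t+\dv(\varrho u)=-\dv(\rho_1v),\\
\rho_1(v_t+u_1\cdot\nabla v)+Lv=-\varrho\dot u-\rho_1v\cdot\nabla u-\nabla(P_1-P),\\
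c_v\rho_1(\vartheta_t+u_1\cdot\nabla\vartheta)-\kappa\Delta\vartheta=f,
\end{gather*}
where
\[
f=Q(u_1)-Q(u)-(P_1-P)\dv u_1-P\dv v-c_v\varrho\dot\theta-c_v\rho_1v\cdot\nabla\theta .
\]
Since $\nabla u\in L^1(0,T;L^\infty)$ and $\nabla\rho_1$ is bounded, the first equation
gives
\begin{equation}\label{dr}
\|\varrho(t)\|_2^2\le C\Big(\int_0^t\|v\|_{H^1}ds\Big)^2\le Ct\,I(t).
\end{equation}
Moreover,
\begin{equation}\label{df}
\begin{gathered}
\|P_1-P\|_2\le C\|\sqrt{\rho_1}\vartheta\|_2+C\|\theta\|_\infty\|\varrho\|_2,\\
\|f\|_{6/5}\le C\big(\|v\|_{H^1}+\|P_1-P\|_2+\|\dot\theta\|_3\|\varrho\|_2\big).
\end{gathered}
\end{equation}
By \eqref{hi}, the functions $t\|\dot\theta\|_3^2$, $\|\theta\|_\infty^2$ and
$\|\dot u\|_3^2$ are integrable on $(0,T)$. In particular $f\in L^2(0,T;L^{6/5})$.

We do not yet know that $\|\sqrt{\rho_1}\vartheta\|_2$ is bounded near $t=0$, so we
truncate. Let $T_k(x)=\max\{-k,\min\{x,k\}\}$ and $\beta_k(x)=\int_0^xT_k$. Then
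$T_k^2\le2\beta_k\le2k|x|$. Test the third equation with $T_k(\vartheta)$ and use
\eqref{poin}. For $t>0$,
\[
c_v\frac d{dt}\int\rho_1\beta_k(\vartheta)+\frac\kappa2\|\nabla T_k(\vartheta)\|_2^2
\le C\|f\|_{6/5}^2+C\int\rho_1\beta_k(\vartheta).
\]
As $t\to0$, condition \eqref{ic} gives
\[
\int\rho_1\beta_k(\vartheta)
\le k\big(R^{-1}\|P_1-P\|_1+\|\varrho\|_2\|\theta\|_2\big)\to0 .
\]
Apply Gr\"onwall's inequality and let $k\to\infty$. The result is
\[
\|\sqrt{\rho_1}\vartheta(t)\|_2^2+\int_0^t\|\nabla\vartheta\|_2^2ds
\le C\int_0^t\|f\|_{6/5}^2ds<\infty .
\]
Inserting \eqref{df} and \eqref{dr}, and using Gr\"onwall's inequality again, we obtain
\begin{equation}\label{dt}
\|\sqrt{\rho_1}\vartheta(t)\|_2^2+\int_0^t\|\nabla\vartheta\|_2^2ds\le CI(t).
\end{equation}

Finally, test the second equation with $v$. By \eqref{dr}--\eqref{dt},
\[
\frac d{dt}\big(\|\sqrt{\rho_1}v\|_2^2+cI\big)
\le C\big(1+\|\dot u\|_3^2+\|\theta\|_\infty^2\big)
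\big(\|\sqrt{\rho_1}v\|_2^2+I\big).
\]
Since $\sqrt{\rho_1}v$ vanishes at $t=0$, it follows that $I\equiv0$. Thus $v=0$, and
\eqref{dr}, \eqref{dt} and \eqref{poin} give $\varrho=\vartheta=0$.
\end{proof}

\end{document}
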